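\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\cp}{{\rm cp}}
\newcommand{\Nb}{\overline{N}}

\begin{document}

\title{On clique partitions of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em clique partition} of a graph is a partition of its edge set into complete subgraphs. Let $f(n,k)$ be the least integer such that every graph with $n$ vertices and $k$ edges has a clique partition of at most that size. Erd\H{o}s, Goodman and P\'osa showed that $f(n,k) \le n^2/4$, and in 1971 Erd\H{o}s asked for a sharper estimate when $k > n^2/4$. Write $k=(1-\rho)n^2/2$. His problem is solved asymptotically for all sufficiently high densities: there is an absolute constant $\rho_0>0$ such that for all $\rho \le \rho_0$ the complement of a clique is an extremal object, and $f(n,k)/n^2$ is given, up to $o(1)$, by an explicit piecewise quadratic function of $\sqrt{\rho}$. This is {\em not} so for all $\rho \le \frac14$. It is further proved that $f(n,k)/n^2 \in [\rho/2-o(1),\,\rho-\rho^{3/2}/5+o(1)]$ for all $\rho \le \frac12$, which determines $f(n,k)$ within a factor of two at every fixed density.
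\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. A {\em clique partition} of a graph $G$ is a set of complete subgraphs of $G$ which together contain each edge exactly once. The minimum size of such a set is denoted $\cp(G)$. We study the extremal parameter $f(n,k)$, the maximum of $\cp(G)$ over all graphs with $n$ vertices and $k$ edges. It is convenient to measure $k$ by the density of the complement,
$$
\rho = 1-\frac{2k}{n^2}\;.
$$

Bipartite graphs show that $f(n,k)=k$ for $k \le n^2/4$, and Erd\H{o}s, Goodman and P\'osa \cite{EGP} proved that $f(n,k) \le n^2/4$ for all $k$. Erd\H{o}s \cite{erdos} asked how this bound can be sharpened when $k > n^2/4$, that is, when $\rho < \frac12$. The question is Problem 1017 in \cite{bloom}. If the cliques are allowed to share edges, then a theorem of Lov\'asz \cite{lovasz} shows that $(\rho/2+o(1))n^2$ of them suffice.

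For partitions, the known upper bounds come from packing cliques of a single size. Suppose that $k=\lfloor n^2/4 \rfloor+t$. Gy\H{o}ri \cite{gyori} found $(1-o(1))t$ edge-disjoint triangles when $t=o(n^2)$, and Gy\H{o}ri and Keszegh \cite{GK} found $t$ of them when the graph is $K_4$-free. In general there are $2t/3-o(n^2)$ edge-disjoint triangles, by a result of Kr\'al', Lidick\'y, Martins and Pehova \cite{KLMP}. Balogh and Wigal \cite{BW} extended this to larger cliques: a graph with $t$ more edges than the $(h-1)$-partite Tur\'an graph has $2t/h-o(n^2)$ edge-disjoint copies of $K_h$. Optimizing over $h$ gives $f(n,k) \le (O(\rho^{2/3})+o(1))n^2$. We are not aware of a better bound for small $\rho$.

One way to make a dense graph hard to partition is to place all of its non-edges inside one set of about $\sqrt{\rho}\,n$ vertices, as no clique can use two vertices of this set. For $0<y<1$, define
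\begin{equation}\label{e:g}
g(y) = \frac{x(2sy-x)}{s(s+1)}\;, \qquad \text{where } x=1-y \text{ and } s=\lceil x/y \rceil\;.
\end{equation}
For instance, $g(1/r)=(r-1)/r^3$ for integers $r \ge 2$, and $g(y)=y^2-y^3+O(y^4)$. The following is essentially Stinson's bound \cite{stinson} for designs with one long block.\footnote{All $o(1)$ terms tend to zero as $n$ tends to infinity, uniformly in $k$.}
\begin{proposition}\label{prop:lower}
If $\rho \le \frac14$, then $f(n,k) \ge (g(\sqrt{\rho})-o(1))n^2$.
\end{proposition}
\noindent
Our first main result gives the order of magnitude at every fixed density.
\begin{theorem}\label{t:all}
If $\rho \le \frac12$, then $\left(\frac{\rho}{2}-o(1)\right)n^2 \le f(n,k) \le \left(\rho-\frac{\rho^{3/2}}{5}+o(1)\right)n^2$.
\end{theorem}
\noindent
Our second main result shows that Proposition \ref{prop:lower} is tight throughout an interval of densities. It thus gives the asymptotic answer to the question of Erd\H{o}s for all sufficiently dense graphs.
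\begin{theorem}\label{t:high}
There is an absolute constant $\rho_0>0$ such that $f(n,k)=(g(\sqrt{\rho})+o(1))n^2$ whenever $\rho \le \rho_0$.
\end{theorem}
\noindent
In particular, for small $\rho$ one needs almost twice as many cliques to partition as to cover. Some restriction on $\rho$ is necessary in Theorem \ref{t:high}, even within the range of Proposition \ref{prop:lower}.
\begin{proposition}\label{prop:fail}
There are graphs with $\rho = 0.2471+o(1)$ and $\cp(G) \ge 0.128n^2$, whereas $g(\sqrt{\rho}) \le \frac18$ for all $\rho \le \frac14$.
\end{proposition}
\noindent
We do not determine the asymptotic value of $f(n,k)$ when $\rho_0<\rho<\frac12$, and the constant $\rho_0$ supplied by the proof is small.
\begin{problem}
Find the largest $\rho_0$ for which Theorem \ref{t:high} holds.
\end{problem}

Our starting point is fractional relaxation, as used by Yuster \cite{yuster-inv} to bound the number of inversions that make a tournament transitive. There, cliques are packed in a graph of unknown structure by averaging over small vertex sets, which are selected so that all pairs of vertices are used equally often. The resulting fractional packing is then rounded by the theorem of Haxell and R\"odl \cite{HR}. We use the same theorem, and work with the dual linear program, averaging over small random cliques with prescribed pair frequencies. Two further ideas are borrowed. Zykov symmetrization \cite{zykov} was applied to such dual programs by Balogh, He, Krueger, Nguyen and Wigal \cite{BHKNW}. The variational treatment of a target function with infinitely many pieces is in the spirit of Razborov \cite{razborov}.

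Section \ref{sec:prelim} sets up the fractional problem and contains the proofs of the two propositions. Theorem \ref{t:all} is proved in Section \ref{sec:all} and Theorem \ref{t:high} is proved in Section \ref{sec:high}.

\section{Preliminaries}\label{sec:prelim}

Here we reduce the problem to an inequality between two quadratic forms, and record the properties of $g$ that we need.

\subsection{Fractional decompositions}\label{subsec:frac}

We identify a clique with its vertex set. A {\em fractional clique decomposition} of $G$ assigns nonnegative weights to the cliques with at least two vertices, so that the cliques containing any given edge have total weight $1$. Let $\cp^*(G)$ be the minimum total weight of such a decomposition.

For a fixed graph $H$, let $\nu_H(G)$ be the maximum number of edge-disjoint copies of $H$ in $G$. Let $\nu_H^*(G)$ be the maximum total weight of a {\em fractional $H$-packing}, which is a nonnegative weighting of the copies of $H$ that puts weight at most $1$ on each edge.
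\begin{lemma}[\cite{HR}, see also \cite{yuster-frac}]\label{l:hr}
For every fixed graph $H$ and all $n$-vertex graphs $G$, we have $\nu^*_H(G)-\nu_H(G)=o(n^2)$. \qed
\end{lemma}
\noindent
Versions of the following consequence appear in \cite{BHKNW,RUW}. We include a proof for completeness.
\begin{lemma}\label{l:transfer}
For all $n$-vertex graphs $G$, we have $\cp(G) \le \cp^*(G)+o(n^2)$.
\end{lemma}
\begin{proof}
Given $\eps>0$, fix integers $h_0$ and $M$ with $h_0(h_0-1) \ge 3/\eps$ and $M \ge 3h_0^3/\eps$. Take an optimal fractional clique decomposition. Replace each clique having more than $h_0$ vertices by all of its $h_0$-subsets, weighted equally so that the load on each edge is preserved. Let $N_h$ be the total weight of the $h$-cliques in the resulting decomposition. As $N_{h_0} \le \binom n2/\binom{h_0}{2}$, we have $\sum_h N_h \le \cp^*(G)+\eps n^2/3$.

Put $\tau=n^2/M$ and $a_h=\lfloor N_h/\tau \rfloor$. Let $H$ be the vertex-disjoint union of $a_h$ copies of $K_h$ for $2 \le h \le h_0$. Since $\sum_h a_h \le M$, there are finitely many possibilities for $H$. Also, $|E(G)| \le \tau|E(H)|+h_0^3\tau$. If $H$ is empty, then $\cp(G) \le |E(G)| \le \eps n^2/3$, so suppose that it is not.

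For each $h$, independently select $a_h$ random $h$-cliques, with probabilities proportional to their weights. The cliques through a given vertex have total weight at most $n$, so each selected clique contains that vertex with probability at most $n/\tau=M/n$. Hence, with probability $1-o(1)$, the selected cliques are vertex-disjoint and form a copy of $H$. Give each copy of $H$ weight $\tau$ times the probability that it is obtained. Since $\tau a_h \le N_h$, this is a fractional $H$-packing.

By Lemma \ref{l:hr}, $G$ has $\tau-o(n^2)$ edge-disjoint copies of $H$. Using at most $\tau$ of them, and taking the remaining edges singly, we obtain
$\cp(G) \le \sum_h N_h+h_0^3\tau+o(n^2) \le \cp^*(G)+\eps n^2$ for large $n$.
\end{proof}

\subsection{Weightings and symmetrization}\label{subsec:weight}

We write $u \not\sim v$ if $uv$ is not an edge. In particular, $u \not\sim u$. Let $\Nb(u)=\{v : u \not\sim v\}$.

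A {\em weighting} of $G$ is a function $w: E(G) \to \mathbb{R}$ such that $w(K) \le 1$ for every clique $K$, where $w(K)$ is the sum of $w$ over the edges of $K$. Negative values are allowed. We put $w(uv)=0$ if $u \not\sim v$, and $w(u,S)=\sum_{v \in S}w(uv)$. Every weighting has $w(E(G)) \le \cp(G)$. By linear programming duality, $\cp^*(G)$ is the maximum of $w(E(G))$ over all weightings.

For a vector $\mu$ indexed by $V(G)$, define
$$
W(\mu)=\sum_{u,v} w(uv)\mu_u\mu_v\;, \qquad B(\mu)=\sum_{u \not\sim v}\mu_u\mu_v\;,
$$
where both sums are over ordered pairs.
\begin{definition}
A {\em configuration} consists of a graph $G$, a weighting $w$ of $G$, and a probability vector $p$ on $V(G)$. Its {\em value} is $F=W(p)$ and its {\em codensity} is $\rho=B(p)$.
\end{definition}
\noindent
If $G$ has $n$ vertices and $k$ edges, $p$ is uniform and $w$ is optimal, then the codensity is $1-2k/n^2$, as before. In this case Lemma \ref{l:transfer} gives
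\begin{equation}\label{e:reduce}
\cp(G) \le \left(F/2+o(1)\right)n^2\;.
\end{equation}
So our task is to bound the value of a configuration in terms of its codensity.
\begin{lemma}\label{l:sym}
For every real $c$ and every $\mu \ge 0$, there is $\mu' \ge 0$ with the same sum of entries, supported on a clique, such that $W(\mu')-cB(\mu') \ge W(\mu)-cB(\mu)$. If $\mu$ is integral, then $\mu'$ may be taken to be integral.
\end{lemma}
\begin{proof}
Suppose that $u \not\sim v$ are distinct vertices in the support of $\mu$. As mass is transferred between $u$ and $v$, both $W$ and $B$ change linearly. So we can move all of this mass to one of the two vertices without decreasing $W-cB$. This shrinks the support, and we repeat.
\end{proof}

\subsection{The complement of a clique}\label{subsec:g}

\begin{lemma}\label{l:g}
Let $0<y<1$, and let $x$ and $s$ be as in \eqref{e:g}.\\
(i) There are $\lambda_s,\lambda_{s+1} \ge 0$ such that, summing over $\ell \in \{s,s+1\}$,
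$$
\sum_\ell \lambda_\ell\, \ell = xy\;, \qquad \sum_\ell \lambda_\ell \binom{\ell}{2} = \frac{x^2}{2}\;, \qquad \sum_\ell \lambda_\ell = g(y)\;.
$$
(ii) $y^2(1-y) \le g(y) \le y^2(1-3y/4)$.\\
(iii) $g$ is continuous and $g(y)/y^2$ is non-increasing. For $\frac{1}{s+1} < \sqrt{\rho} < \frac1s$, the derivative of $\rho \mapsto 2g(\sqrt{\rho})$ lies in $[2-4/s,\,2]$.
\end{lemma}
\begin{proof}
For (i), take $\lambda_s=x(sy-x)/s$ and $\lambda_{s+1}=x(x-(s-1)y)/(s+1)$.

For (ii), write $x/y=s-\theta$ with $0 \le \theta<1$. Then $g(y)=xy^2\bigl(1+\frac{\theta(1-\theta)}{s(s+1)}\bigr)$, and the last fraction lies between $0$ and $y/4$ since $y \ge 1/(s+1)$.

For (iii), the expressions in \eqref{e:g} for $s$ and for $s+1$ agree at $y=1/(s+1)$, so $g$ is continuous. Between two such points, the derivative of $2g(\sqrt{\rho})$ equals
$$
\frac{g'(y)}{y}=\frac{2\left((s+1)x/y-s\right)}{s(s+1)}\;.
$$
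As $s-1 \le x/y \le s$, this lies in $[2-4/s,2]$. Finally, the inequality $yg'(y) \le 2g(y)$ is equivalent to $(x-sy)(x+y) \le 0$, which holds.
\end{proof}

Suppose that $V(G)=I \cup X$, where $I$ is an independent set of size $m$ that is completely joined to $X$. For an integer $s \ge 1$, assign $\frac{2}{s+1}$ to the edges between $I$ and $X$, and $-\frac{2}{s(s+1)}$ to the edges inside $X$. A clique with $\ell$ vertices in $X$ then has weight at most
$$
\frac{\ell(2s+1-\ell)}{s(s+1)} = 1-\frac{(\ell-s)(\ell-s-1)}{s(s+1)} \le 1\;.
$$
So this is a weighting, and therefore
\begin{equation}\label{e:lower}
\cp(G) \ge \frac{2m(n-m)}{s+1}-\frac{2|E(G[X])|}{s(s+1)}\;.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $m$ be the largest integer with $\binom m2 \le \binom n2-k$, so that $m=(\sqrt{\rho}+o(1))n$. Delete from $K_n$ all edges inside an $m$-set $I$. Then delete fewer than $m$ edges disjoint from $I$, so that exactly $k$ edges remain. Now apply \eqref{e:lower}, with $s$ chosen as in \eqref{e:g} for $y=\sqrt{\rho}$.
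\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
Let $I$, $X$ and $Y$ be disjoint sets of sizes $0.44n$, $0.51n$ and $0.05n$. Make $X$ a clique, join $I$ completely to $X \cup Y$, and add no other edges. Then $\rho=0.2471+o(1)$. Use the weighting above on $I \cup X$ with $s=2$. Assign $1$ to the edges between $I$ and $Y$, which lie in no triangle. The total weight is at least $(0.1496-0.04335+0.022)n^2 > 0.128n^2$. On the other hand, Lemma \ref{l:g}(iii) shows that $g$ is non-decreasing on $(0,\frac12]$, and $g(\frac12)=\frac18$.
\end{proof}

\section{All densities}\label{sec:all}

In this section we prove Theorem \ref{t:all}. Our first lemma extends the clique constraints to sets that are not cliques, at a price for each non-adjacent pair.

\begin{lemma}\label{l:basic}
Let $w$ be a weighting of $G$ and let $\mu \ge 0$.\\
(i) If $\mu$ is supported on a clique, then $W(\mu) \le 2\max_v \mu_v^2$.\\
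(ii) $W(\mu) \le 2B(\mu)$.\\
(iii) For every sequence of vertices $z_0,\ldots,z_\ell$, not necessarily distinct,
$$
\sum_{i<j} w(z_iz_j) \le 1+3\,\bigl|\{(i,j) : i<j,\ z_i \not\sim z_j\}\bigr|\;.
$$
\end{lemma}
\begin{proof}
Let $A=\max_v \mu_v$, which we may assume is positive. For (i), select each vertex $v$ independently with probability $\mu_v/A$. The selected set is a clique with expected weight $W(\mu)/2A^2$. Part (ii) follows from (i) and Lemma \ref{l:sym}, since $B(\mu) \ge A^2$.

For (iii), let $\mu$ record the multiplicities in the sequence. We must show that $\frac12\left(W(\mu)-3B(\mu)+3(\ell+1)\right) \le 1$. By Lemma \ref{l:sym} we may assume that $\mu$ is integral and supported on a clique. By (i), the left side is then at most $A^2-3\binom A2=A(3-A)/2$, which is at most $1$ as $A$ is an integer.
\end{proof}

\begin{lemma}\label{l:all}
Every configuration satisfies $F \le 2\rho-\frac25\rho^{3/2}$.
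\end{lemma}
\begin{proof}
We first show that for each $0 \le \delta \le \frac12$, every configuration satisfies
\begin{equation}\label{e:linear}
F-(2-\delta)\rho \le \delta^3/3\;.
\end{equation}
By Lemma \ref{l:sym} we may assume that $p$ is supported on a clique. Let $y=p_v$ be its largest entry and put $\sigma=\sum_{u \ne v}p_u^2$, so that $\rho=y^2+\sigma$. If $y=1$ then $F=0$ and we are done. Otherwise let $x$ and $s$ be as in \eqref{e:g}.

Apply Lemma \ref{l:basic}(iii) with $z_0=v$, and with $z_1,\ldots,z_\ell$ chosen independently from the other vertices according to $p/x$. Taking expectations gives
$$
\frac{\ell}{x}\sum_{u}p_u w(uv)+\frac{\binom{\ell}{2}}{x^2}\Bigl(\,\sum_{u,u' \ne v}p_up_{u'}w(uu')-3\sigma\Bigr) \le 1\;.
$$
Multiply by the number $\lambda_\ell$ of Lemma \ref{l:g}(i) and sum over $\ell \in \{s,s+1\}$. This yields $F \le 2g(y)+3\sigma$. We also have $F \le 2y^2$ by Lemma \ref{l:basic}(i). Averaging these two bounds and using Lemma \ref{l:g}(ii), we get $F \le 2y^2-\frac34y^3+\frac32\sigma$. Hence
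$$
F-(2-\delta)\rho \le \delta y^2-\tfrac34y^3 \le \tfrac{64}{243}\delta^3\;,
$$
proving \eqref{e:linear}. For an arbitrary configuration, we now take $\delta=\sqrt{\rho}/2$ and obtain $F \le 2\rho-\frac{11}{24}\rho^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
The upper bound follows from \eqref{e:reduce} and Lemma \ref{l:all}. For $\rho \le \frac14$, the lower bound follows from Proposition \ref{prop:lower} and Lemma \ref{l:g}(ii). For $\frac14 \le \rho \le \frac12$, take an independent set of size $m=\lfloor n/2 \rfloor-1$ that is completely joined to the remaining vertices, and place the other $k-m(n-m)$ edges among the latter. With $s=1$, inequality \eqref{e:lower} gives $\cp(G) \ge 2m(n-m)-k=\rho n^2/2-O(1)$.
\end{proof}

\section{High densities}\label{sec:high}

In this section we prove Theorem \ref{t:high}. The function $g(\sqrt{\rho})$ is not concave, so the theorem does not follow from linear inequalities such as \eqref{e:linear}, and symmetrization no longer suffices. Instead we examine a worst counterexample directly.

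We show that each clique used by its optimal fractional decomposition has a single dominant vertex. This forces almost all non-adjacent pairs to lie in one independent set $I$. We then average over random cliques that have one vertex in $I$, and find that the other non-adjacent pairs contribute too little.

Let $r$ be a sufficiently large integer, and put $\eta=4/r \le \frac1{20}$ and $\rho_0=1/r^2$. All constants hidden in the $O(\cdot)$ notation below are absolute, and in particular do not depend on $r$. Define
$$
\Phi(\rho)=\begin{cases}
2g(\sqrt{\rho}) & \text{if } 0<\rho \le \rho_0\,,\\
(2-2/r)\rho & \text{if } \rho \ge \rho_0\,.
\end{cases}
$$
By Lemma \ref{l:g}(iii), $\Phi$ is continuous and piecewise smooth. Its one-sided derivatives at $\rho$ lie in $[2-\eta,2]$ and are at most $\Phi(\rho)/\rho$. Moreover, for all $0<\rho<1$,
\begin{equation}\label{e:phi}
\Phi(\rho) \ge 2g(\sqrt{\rho}) \qquad \text{and} \qquad \Phi(\rho) \ge (2-2/r)\rho\;.
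\end{equation}
By \eqref{e:reduce} and Proposition \ref{prop:lower}, it suffices to prove that every configuration has $F \le \Phi(\rho)$.

Suppose that this fails for some configuration with $n$ vertices. Among all configurations with at most $n$ vertices, we maximize $F-\Phi(\rho)$. Since $\Phi$ has slope at most $2$, deleting an edge of weight less than $-2$ does not decrease this quantity. So, by compactness, the maximum is attained by a configuration $(G,w,p)$ with $-2 \le w \le 1$. Discarding vertices if necessary, we may assume that $p$ is positive.

This configuration is fixed from now on, and it has $F>\Phi(\rho)$. Put
$$
y=\sqrt{\rho}\;, \qquad p(S)=\sum_{v \in S}p_v\;, \qquad d(u)=p(\Nb(u))\;, \qquad \Delta=\max_u d(u)\;.
$$
By \eqref{e:phi} and Lemma \ref{l:all} we have $y<5/r$, so $y=O(\eta)$. Call a clique $K$ {\em tight} if $w(K)=1$.

\begin{lemma}\label{l:opt}
(i) There are $\gamma \in [2-\eta,2]$ and $0<\nu \le \eta y^2$ such that every vertex $u$ satisfies
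\begin{equation}\label{e:reg}
\sum_z p_z w(uz)=\gamma d(u)+\nu\;.
\end{equation}
(ii) There are weights $\psi(K) \ge 0$ on the tight cliques, with sum $F/2$, such that the cliques containing any edge $uv$ have total weight $p_up_v$. In particular, every edge lies in a tight clique.
\end{lemma}
\begin{proof}
Consider perturbations of $p$ in directions whose entries sum to zero. By maximality, if such a direction leaves $\rho$ unchanged to first order, then it leaves $F$ unchanged to first order. So on these directions the derivative of $F$ is $\gamma$ times the derivative of $\rho$, for some $\gamma$. If the derivative of $\rho$ vanishes identically, we choose $\gamma$ to be a one-sided derivative of $\Phi$ at $\rho$. Otherwise, considering a direction and its opposite shows that $\gamma$ lies between the two one-sided derivatives. In both cases $\gamma \in [2-\eta,2]$, $\gamma\rho \le \Phi(\rho)$, and \eqref{e:reg} holds for some constant $\nu$.

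Averaging \eqref{e:reg} according to $p$ gives $\nu=F-\gamma\rho>0$. Since $F \le 2\rho$, we also have $\nu \le \eta\rho$.

For (ii), note that $w$ maximizes $\sum_{uv \in E(G)}p_up_vw(uv)$ over all weightings of $G$. Let $\psi$ be an optimal solution of the dual program. By complementary slackness, it is supported on tight cliques.
\end{proof}

For a tight clique $K$ and $j \in K$, let $e_j=w(j,K)$. Then $e_j=w(K)-w(K \setminus \{j\}) \ge 0$ and $\sum_{j \in K} e_j=2$. We call a vertex of $K$ with the largest $e_j$ its {\em apex}. The next lemma is the main step of the proof.

\begin{lemma}\label{l:tight}
Let $K$ be a tight clique with apex $v$, and let $L=K \setminus \{v\}$. There is a set $E \subseteq V(G)$ with $p(E) \le 5\eta d(v)$ such that the following hold.\\
(i) $\sum_{j \in K}d(j) \le (1+5\eta)d(v)$.\\
(ii) $w(vj) \ge -\frac12$ for all $j \in L$.\\
(iii) If $z \notin E$ and $j \in L$, then $z$ is adjacent to $j$ and $w(zj)>-1$.\\
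(iv) If $z,z' \in \Nb(v) \setminus E$ are adjacent, then $w(zz')<-1$.
\end{lemma}
\begin{proof}
For a vertex $z$, let $M(z)=K \cap \Nb(z)$, $m(z)=|M(z)|$ and $t(z)=w(z,K)$. If $m(z)=0$, then $K \cup \{z\}$ is a clique, so $t(z) \le 0$. If $M(z)=\{j\}$, then replacing $j$ by $z$ in $K$ gives a clique, so $t(z) \le e_j$.

We claim that if $m=m(z) \ge 2$, then $t(z) \le 7m/4$. Let $K'=K \setminus M(z)$, let $b=-w(K')$, and let $c$ be the total weight of the edges between $M(z)$ and $K'$. Then $c-2b=\sum_{j \in K'}e_j \ge 0$. Select a uniformly random pair from $M(z)$, and select each vertex of $K'$ independently with probability $2/m$. The result is a clique, and $w \ge -2$, so
$$
1 \ge -2+\frac{4}{m^2}(c-b) \ge -2+\frac{4b}{m^2}\;.
$$
Thus $b \le 3m^2/4$. Next select $z$, and select each vertex of $K'$ independently with probability $1/m$. This gives $t(z)/m-b/m^2 \le 1$, and the claim follows.

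Summing \eqref{e:reg} over the vertices of $K$, we obtain
\begin{equation}\label{e:sum}
\sum_z p_z\bigl(t(z)-\gamma m(z)\bigr)=|K|\nu>0\;.
\end{equation}
We have $e_j \le 1$ for $j \in L$, and $\gamma \ge \frac74+\frac15$. So the bounds above show that $\gamma m(z)-t(z) \ge m(z)/5$ whenever $M(z) \ne \{v\}$. Hence \eqref{e:sum} forces $e_v>\gamma$, and consequently $e_j<\eta$ for all $j \in L$. Define
$$
\sigma(z)=\begin{cases}
2-t(z) & \text{if } M(z)=\{v\}\,,\\
\gamma m(z)-t(z) & \text{otherwise}\,.
\end{cases}
$$
Then $\sigma \ge 0$, and \eqref{e:sum} gives $\sum_z p_z\sigma(z) \le \eta d(v)$. Therefore the set $E=\{z : \sigma(z) \ge \frac15\}$ has $p(E) \le 5\eta d(v)$. Furthermore,
$$
\sum_{j \in K}d(j)=\sum_z p_zm(z) \le d(v)+5\sum_z p_z\sigma(z)\;,
$$
which proves (i).

For (ii), fix $j \in L$, and put $\kappa=-w(vj)$ and $L'=L \setminus \{j\}$. Then
$$
w(v,L')=e_v+\kappa \ge 2-\eta+\kappa \qquad\text{and}\qquad w(L')=1-e_v-e_j-\kappa \ge -1-\kappa\;.
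$$
Select $v$, and select each vertex of $L'$ independently with probability $\frac56$. This gives $\frac56(2-\eta+\kappa)-\frac{25}{36}(1+\kappa) \le 1$, so $\kappa \le \frac15+6\eta \le \frac12$. In particular, $w(L') \ge -\frac32$.

For (iii), let $z \notin E$. Then $M(z)$ is either empty or $\{v\}$, so $z$ is adjacent to $j$. If $M(z)$ is empty, then $t(z)>-\frac15$ and $w(z,K \setminus \{j\}) \le e_j<\eta$, so $w(zj)>-\frac15-\eta$. If $M(z)=\{v\}$, then $t(z)>\frac95$. As $L' \cup \{z\}$ is a clique, we have $w(L')+t(z)-w(zj) \le 1$, so $w(zj)>-\frac{7}{10}$.

For (iv), the set $L \cup \{z,z'\}$ is a clique and $w(L)=1-e_v \ge -1$. Hence $w(zz') \le 2-t(z)-t(z')<-1$.
\end{proof}

Call a vertex $u$ {\em heavy} if
$$
p\bigl(\{z : z \not\sim u \text{ or } w(uz) \le -1\}\bigr)>5\eta\Delta\;.
$$
Let $I$ be the set of heavy vertices and let $X=V(G) \setminus I$. Put $a=p(I)$ and $R=\rho-a^2$.

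\begin{lemma}\label{l:structure}
The set $I$ is independent, and the following hold.\\
(i) Every edge between $I$ and $X$ has weight at least $-\frac12$.\\
(ii) $d(z)=O(\eta y)$ for all $z \in X$, and $p(\Nb(u) \cap X)=O(\eta y)$ for all $u \in V(G)$.\\
(iii) $a=(1-O(\eta))y$ and $0 \le R=O(\eta y^2)$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:tight}(iii), a heavy vertex is the apex of every tight clique that contains it. As every edge lies in a tight clique, $I$ is independent, and (i) follows from Lemma \ref{l:tight}(ii). In particular, $a^2 \le \rho$.

Every $z \in X$ has $d(z) \le 5\eta\Delta$. Now let $u \in I$. By \eqref{e:reg}, $u$ is incident with an edge, so it is the apex of some tight clique. Let $E$ be the corresponding set from Lemma \ref{l:tight}, and let $Z=\Nb(u) \setminus E$. If $p(Z)>5\eta\Delta$, then all vertices of $Z$ are heavy by Lemma \ref{l:tight}(iv), and so $\Nb(u) \cap X \subseteq E$. Otherwise $d(u) \le 10\eta\Delta$. Thus every vertex $u$ has $p(\Nb(u) \cap X) \le 10\eta\Delta$. It follows that
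$$
(1-10\eta)\Delta \le a \le y\;.
$$
So $\Delta \le 2y$, which gives (ii).

For (iii) we need a lower bound on $\Delta$. Let $\psi$ be as in Lemma \ref{l:opt}(ii). Each vertex $j$ satisfies $\sum_{K \ni j}\psi(K)(|K|-1)=p_j(1-d(j))$. Together with Lemma \ref{l:tight}(i), this gives
$$
(1-\Delta)\rho \le \sum_j p_jd(j)(1-d(j))=\sum_K \psi(K)(|K|-1)\sum_{j \in K}d(j) \le (1+5\eta)\Delta\sum_K\psi(K)(|K|-1)\;.
$$
Now $\sum_K\psi(K)=F/2 \le y^2$ and $\sum_K\psi(K)|K|(|K|-1)=1-\rho \le 1$. By the Cauchy--Schwarz inequality, $\sum_K\psi(K)(|K|-1) \le y$. Since $\Delta=O(\eta)$, we obtain $\Delta \ge (1-O(\eta))y$, and (iii) follows.
\end{proof}

The quantity $R$ measures the non-adjacent pairs that do not lie inside $I$. Lemma \ref{l:basic}(iii) would charge these pairs at rate $3$, which exceeds the slope of $\Phi$. Now that they are known to be spread out, we can charge much less.

\begin{lemma}\label{l:final}
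$F \le 2g(a)+\left(\frac12+O(\eta)\right)R$.
\end{lemma}
\begin{proof}
Let $x=1-a$ and $s=\lceil x/a \rceil$, so that $2 \le s=O(1/y)$. In this proof $z$ and $z'$ range over $X$. Define
$$
\alpha_z=\frac{p(\Nb(z) \cap X)}{x}\;, \qquad \beta_z=\frac{p(\Nb(z) \cap I)}{a}\;, \qquad \omega_z=\sum_{v \in I}p_vw(zv)\;.
$$
Put $F_1=\sum_z p_z\omega_z$ and $F_2=\sum_{z,z'}p_zp_{z'}w(zz')$. As $I$ is independent, we have
$$
F=2F_1+F_2 \qquad \text{and} \qquad R=x\sum_z p_z\alpha_z+2a\sum_z p_z\beta_z\;.
$$
By Lemma \ref{l:structure}, we have $-a/2 \le \omega_z \le a$, as well as
\begin{equation}\label{e:first}
\sum_z p_z(s\alpha_z+\beta_z)=O(R/y)\;, \qquad (R/y)^2=O(\eta R)\;,
\end{equation}
\begin{equation}\label{e:second}
\sum_{z,z'}p_zp_{z'}\,p\bigl(\Nb(z) \cap \Nb(z')\bigr)=\sum_{u \in V(G)} p_u\,p\bigl(\Nb(u) \cap X\bigr)^2=O(\eta yR)\;.
\end{equation}

Let $\ell \in \{s,s+1\}$. Independently choose $v \in I$ according to $p/a$, and $z_1,\ldots,z_\ell \in X$ according to $p/x$. Discard every $z_i$ that is non-adjacent to $v$ or to some $z_j$ with $j \ne i$. The vertex $v$ and the remaining $z_i$ form a clique. Computing its expected weight, we get
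\begin{equation}\label{e:sample}
\frac{\ell}{ax}\,A_\ell+\frac{\binom{\ell}{2}}{x^2}\,C_\ell \le 1\;,
\end{equation}
where
$$
A_\ell=\sum_z p_z\omega_z(1-\alpha_z)^{\ell-1}\;, \qquad C_\ell=\sum_{z,z'}p_zp_{z'}w(zz')\pi(z,z')\;,
$$
and, writing $U=\Nb(z) \cup \Nb(z')$,
$$
\pi(z,z')=\left(1-\frac{p(U \cap I)}{a}\right)\left(1-\frac{p(U \cap X)}{x}\right)^{\ell-2}\;.
$$

We estimate $A_\ell$ and $C_\ell$. Put $q_z=(1-\alpha_z)^s$ and $Q=\sum_z p_z\omega_z(1-q_z)$. Changing the exponent in $q_z$ by at most two changes its value by at most $2\alpha_z$, and $\sum_z p_z|\omega_z|\alpha_z=O(yR)=O(\eta R)$. Hence
\begin{equation}\label{e:A}
A_\ell=F_1-Q+O(\eta R)\;.
\end{equation}

Next let $\pi_z=(1-\beta_z)(1-\alpha_z)^{\ell-2}$. Comparing the two products factor by factor, we have
$$
|\pi(z,z')-\pi_z\pi_{z'}| \le \beta_z\beta_{z'}+\ell\alpha_z\alpha_{z'}+\left(\frac1a+\frac{\ell}{x}\right)p\bigl(\Nb(z) \cap \Nb(z')\bigr)\;.
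$$
By \eqref{e:first} and \eqref{e:second}, the right side sums to $O(\eta R)$ against $p_zp_{z'}$. Also $0 \le 1-\pi_z \le s\alpha_z+\beta_z$, so the same is true of $(1-\pi_z)(1-\pi_{z'})$. Since $|w| \le 2$, we may therefore replace $\pi(z,z')$ by $1-(1-\pi_z)-(1-\pi_{z'})$, and obtain
$$
C_\ell=F_2-2\sum_z p_z(1-\pi_z)\sum_{z'}p_{z'}w(zz')+O(\eta R)\;.
$$
By \eqref{e:reg} and Lemma \ref{l:structure}(ii), the inner sum equals $-\omega_z+O(\eta y)$. By \eqref{e:first}, the error term here contributes $O(\eta R)$ in total. As $1-\pi_z=1-q_z+q_z\beta_z+O(\alpha_z)$, we arrive at
\begin{equation}\label{e:C}
C_\ell=F_2+2Q+2\sum_z p_z\omega_zq_z\beta_z+O(\eta R) \ge F_2+2Q-\frac R2-O(\eta R)\;.
\end{equation}
The last step uses $\omega_z \ge -a/2$ and $a\sum_z p_z\beta_z \le R/2$.

Finally, let $\lambda_s$ and $\lambda_{s+1}$ be given by Lemma \ref{l:g}(i), with $a$ in place of $y$. Multiply \eqref{e:sample} by $\lambda_\ell$ and sum over $\ell$. By \eqref{e:A} and \eqref{e:C},
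$$
g(a) \ge (F_1-Q)+\frac12\left(F_2+2Q-\frac R2\right)-O(\eta R)=\frac F2-\frac R4-O(\eta R)\;. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}]
The slope of $\Phi$ is at least $2-\eta$ and $\rho=a^2+R$. So \eqref{e:phi} gives
$$
\Phi(\rho) \ge \Phi(a^2)+(2-\eta)R \ge 2g(a)+(2-\eta)R\;.
$$
If $r$ is sufficiently large, then by Lemma \ref{l:final} the right side is at least $F$. This contradicts $F>\Phi(\rho)$. Hence every configuration with $\rho \le \rho_0$ has $F \le 2g(\sqrt{\rho})$, and the theorem follows from \eqref{e:reduce} and Proposition \ref{prop:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHKNW} J. Balogh, J. He, R. A. Krueger, T. Nguyen, and M. C. Wigal, Clique covers and decompositions of cliques of graphs, arXiv preprint, 2024.

\bibitem{BW} J. Balogh and M. C. Wigal, Packing edge disjoint cliques in graphs, arXiv preprint, 2025.

\bibitem{bloom} T. F. Bloom, Erd\H{o}s Problem 1017, \url{https://www.erdosproblems.com/1017}.

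\bibitem{erdos} P. Erd\H{o}s, Some unsolved problems in graph theory and combinatorial analysis, in {\em Combinatorial Mathematics and its Applications (Oxford, 1969)}, Academic Press, 1971, 97--109.

\bibitem{EGP} P. Erd\H{o}s, A. W. Goodman, and L. P\'osa, The representation of a graph by set intersections, {\em Canadian Journal of Mathematics} 18 (1966), 106--112.

\bibitem{gyori} E. Gy\H{o}ri, On the number of edge-disjoint triangles in graphs of given size, in {\em Combinatorics (Eger, 1987)}, North-Holland, 1988, 267--276.

\bibitem{GK} E. Gy\H{o}ri and B. Keszegh, On the number of edge-disjoint triangles in $K_4$-free graphs, {\em Combinatorica} 37 (2017), 1113--1124.

\bibitem{HR} P. E. Haxell and V. R\"odl, Integer and fractional packings in dense graphs, {\em Combinatorica} 21 (2001), 13--38.

\bibitem{KLMP} D. Kr\'al', B. Lidick\'y, T. L. Martins, and Y. Pehova, Decomposing graphs into edges and triangles, {\em Combinatorics, Probability and Computing} 28 (2019), 465--472.

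\bibitem{lovasz} L. Lov\'asz, On covering of graphs, in {\em Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 231--236.

\bibitem{razborov} A. A. Razborov, On the minimal density of triangles in graphs, {\em Combinatorics, Probability and Computing} 17 (2008), 603--618.

\bibitem{RUW} D. Rohatgi, J. C. Urschel, and J. Wellens, Regarding two conjectures on clique and biclique partitions, {\em Electronic Journal of Combinatorics} 28 (2021).

\bibitem{stinson} D. R. Stinson, Applications and generalizations of the variance method in combinatorial designs, {\em Utilitas Mathematica} 22 (1982), 323--333.

\bibitem{yuster-frac} R. Yuster, Integer and fractional packing of families of graphs, {\em Random Structures \& Algorithms} 26 (2005), 110--118.

\bibitem{yuster-inv} R. Yuster, On tournament inversion, arXiv preprint, 2023.

\bibitem{zykov} A. A. Zykov, On some properties of linear complexes, {\em Matematicheskii Sbornik} 24 (1949), 163--188.

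\end{thebibliography}

\end{document}
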